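\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assmp}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}

\title{A Short Proof of Maximal Concentration for\\
Stochastic Approximation Under Markovian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the maximal concentration bounds of Agrawal, Maguluri
and Zubeldia for stochastic approximation with finite-state Markovian noise,
bounded martingale-difference noise, and step sizes $\alpha/(k+h)^z$,
$z\in(0,1]$. The proof looks back to the last time a Lyapunov function was below
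a deterministic barrier. From that time on, its logarithm is dominated by a walk
with negative drift and bounded steps, so one martingale inequality limits both
the height and the duration of the excursion. No projected algorithm,
bootstrapping, or recursion for moment-generating functions is needed. For
$z<1$, the argument also improves the dependence of the squared error on the
confidence level $\delta$, to $\log(1/\delta)^{2-z}$ in the non-expansive case
and to $\exp(C\log(1/\delta)^{1-z})$ in the expansive case. Both orders are sharp.
\end{abstract}

\section{Introduction}

Stochastic approximation (SA), which goes back to \citet{RM}, finds a solution
$x^*$ of $\bar F(x)=x$ from noisy evaluations of $\bar F$. Its iterates follow
\begin{equation}\label{eq:SA}
x_{k+1}=x_k+\alpha_k\big(F(x_k,S_k)+Z_k-x_k\big),\qquad
\alpha_k=\frac{\alpha}{(k+h)^z},
\end{equation}
where $\{S_k\}$ is a Markov chain, $\{Z_k\}$ is a martingale-difference sequence,
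and $\bar F$ is the stationary average of $F$. Stochastic gradient descent,
temporal-difference learning and $Q$-learning all have this form.

A maximal concentration bound controls $\|x_k-x^*\|$ for all $k$ at once, with
probability at least $1-\delta$. Such bounds are delicate when the noise grows
with the iterate and the step sizes may not depend on $\delta$.
\citet{AMZ}, abbreviated AMZ below, obtained them for Markovian noise and every
$z\in(0,1]$ in their Theorems 2.1 and 2.2. Their proof uses over twenty auxiliary
statements. It bounds the moment-generating function of a corrected Lyapunov
function, applies this bound to a projected algorithm, and tunes the projection
radius separately in each regime. We prove both theorems with three lemmas.

\subsection{Our contributions}

\begin{enumerate}
\item \textbf{One argument for all regimes.} We cover all step-size exponents
and all three regimes of AMZ: contractive ($D<0$), non-expansive ($D=0$), and
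expansive ($D>0$), where $D$ is defined in \eqref{eq:constants}. The only
probabilistic tools are Hoeffding's lemma and Ville's inequality. Our constants
are explicit wherever those of AMZ are, though their values differ.
\item \textbf{Sharp tails for $z<1$.} Two of the six bounds improve, as
Table~\ref{tab:summary} shows. They now match the lower bounds in Theorem 2.3 of
AMZ. In particular, the error is lighter than any Pareto distribution for every
$z\in(0,1)$, which answers the question in their Remark 4.
\item \textbf{Quadratic dependence on the noise level.} Our bounds are quadratic
in the size of the additive noise, where those of AMZ are at least quartic. This
carries over to unbounded i.i.d.\ noise (Section~\ref{sec:unbounded}).
\end{enumerate}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l||c|c|c|}
\hline
 & $D<0$ & $D=0$ & $D>0$\\ \hline
$z=1$, AMZ and this paper & $\ell$ & $\ell$ & $\ell^{2\alpha D+1}$\\ \hline
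$z<1$, AMZ & $\ell$ & $\ell^{1/z}$ & $\exp\big(\ell^{(1-z)/(\beta z)}\big)$, $\beta\in(0,1)$\\ \hline
$z<1$, this paper & $\ell$ & $\ell^{2-z}$ & $\exp\big(C\ell^{1-z}\big)$\\ \hline
\end{tabular}
\caption{Maximal bounds on $k^z\|x_k-x^*\|^2$ in terms of $\ell=\log(e/\delta)$,
up to constants and powers of $\log k$.}
\label{tab:summary}
\end{table}

\subsection{Challenges \& Our Techniques}

\textbf{Challenge 1: Markovian noise.} We add the solution of the Poisson
equation to the iterate itself. One Taylor expansion then gives a scalar
recursion with martingale noise for the Lyapunov function $Y_k$ of the corrected
iterate.

\medskip\noindent
\textbf{Challenge 2: Multiplicative noise.} The noise in this recursion is
unbounded, but it is at most proportional to $Y_k$ when $Y_k$ is large. We
therefore divide it by the maximum of $Y_k$ and a deterministic barrier. The
quotient is bounded on every sample path, so there is no need to confine the
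iterates beforehand.

\medskip\noindent
\textbf{Challenge 3: Large step sizes.} When $z<1$, a bound on the height of an
excursion above the barrier is too weak in the non-expansive case. The inequality
that bounds the height also bounds the duration, however, and a non-expansive
iteration cannot travel far in a short time.

\subsection{Related Literature}

\textit{Maximal concentration.} The closest work is AMZ, whose model we adopt. It
builds on \citet{CMZ}, who treat contractive SA with multiplicative
martingale-difference noise and $z=1$ by bootstrapping from a worst-case bound.
Lemma~\ref{lem:worst} below is that worst-case bound. \citet{Qian} allow Markovian
noise but obtain a slower rate.

\textit{Elementary approaches.} \citet{Chandak} replaces bootstrapping by noise
averaging and an induction on the first failure time. That result concerns
contractive operators, martingale-difference noise and $z=1$. It needs $h$ of
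order $\log(1/\delta)$, or else holds only from a time of that order. For $z=1$
our probabilistic argument starts at such a time too. \citet{Pham} study scalar
recursions similar to that of Lemma~\ref{lem:scalar}, with a small initial error
and step sizes that depend on $\delta$. Neither result gives the theorems of AMZ.

\textit{Tools.} Removing Markovian noise with the Poisson equation is classical
\citep{BMP}; AMZ and \citet{Liu} use it to correct the Lyapunov function. Looking
back to the last visit to a barrier is the standard way to solve the queueing
recursion of \citet{Lindley}. It is related to the drift analysis of
\citet{Hajek}, which \citet{LWY} apply to SA with non-vanishing drift. Our
martingale estimate is a line-crossing inequality in the sense of \citet{Howard}.
What we add is to apply these ideas to the logarithm of the rescaled Lyapunov
function, and to use the duration of an excursion as well as its height.

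\subsection{Notation}

We write $\|\cdot\|$ for an arbitrary norm on $\R^d$, $\|\cdot\|_*$ for its dual,
and $a\wedge b=\min\{a,b\}$. We set $\Delta_k=x_k-x^*$ and
$t_k=\sum_{i<k}\alpha_i$. Inequalities between random variables hold almost surely.

\section{Concentration for general stochastic approximation}

\subsection{Model and Notation}

Let $\{S_k\}$ be an ergodic Markov chain on a finite set, with transition matrix
$P$ and stationary law $\pi$, and let $\bar F(x)=\sum_s\pi(s)F(x,s)$. The sequence
$\{Z_k\}$ is independent of the chain, $x_0$ is deterministic, and $z\in(0,1]$.
For each $x$, let $V_x$ solve the Poisson equation
\begin{equation}\label{eq:poisson}
F(x,s)-\bar F(x)=V_x(s)-(PV_x)(s).
\end{equation}
The following assumptions are required for all $x,y\in\R^d$, all $s$ and all $k$.

\begin{assmp}[Average operator]\label{a:op}
We have $\bar F(x^*)=x^*$ and $\|\bar F(x)-x^*\|\le A_3\|x-x^*\|+B_3$. Moreover,
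$\|V_x(s)-V_y(s)\|\le L_1\|x-y\|$ and $\|V_{x^*}(s)\|\le L_2$.
\end{assmp}

\begin{assmp}[Multiplicative noise]\label{a:mult}
$\|F(x,s)-\bar F(x)\|\le A_1\|x\|+B_1$.
\end{assmp}

\begin{assmp}[Additive noise]\label{a:add}
$\E[Z_k\mid Z_0,\dots,Z_{k-1}]=0$ and $\|Z_k\|\le B_2$.
\end{assmp}

\begin{assmp}[Lyapunov function]\label{a:lyap}
There are a differentiable function $M$ and constants $\eta,L,u,\kappa>0$ with
\begin{gather*}
\langle\nabla M(x-x^*),\bar F(x)-x\rangle\le-\eta M(x-x^*),\\
\|\nabla M(x)-\nabla M(y)\|_*\le L\|x-y\|,\qquad
\|x\|^2\le uM(x)\le\kappa\|x\|^2 .
\end{gather*}
\end{assmp}

\begin{assmp}[Step sizes]\label{a:step}
$h\ge3$, $\alpha_0\le1$, and $\alpha\eta h^{1-z}\ge2z$.
\end{assmp}

Here $A_1,A_3,B_1,B_2,B_3,L_1,L_2\ge0$. We use the constants
\begin{equation}\label{eq:constants}
D=A_1+A_3-1,\qquad K=1+A_1+A_3+L_1+\eta,\qquad c=72(uLK)^2,
\end{equation}
and we fix any positive number
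\[
\sigma\ge\max\big\{\|x_0-x^*\|,\ A_1\|x^*\|+B_1+B_2+B_3,\ L_2\big\}.
\]
The assumptions give two inequalities that we use throughout:
\begin{gather}
\|F(x_k,S_k)+Z_k-x^*\|\le(1+D)\|\Delta_k\|+\sigma,\label{eq:growth}\\
\frac{\alpha_k}{\alpha_{k+1}}\le1+\frac z{k+h}\le1+\frac{\eta\alpha_k}2 .\label{eq:ratio}
\end{gather}

\begin{remark}
Assumptions \ref{a:op}--\ref{a:lyap} are those of AMZ, with $L=L_s/\ell_{cs}^2$ and
$\kappa=u/l$ in their notation. They display the smoothness of $M$ as a quadratic
upper bound, but use it as Lipschitz continuity of $\nabla M$ (see the proofs of
their Lemmas B.8 and B.13). We state the form that is used. The two forms are
equivalent when $M$ is convex, as it is in all their examples.
\end{remark}

\begin{remark}
Assumption 5 of AMZ implies the first and third conditions of
Assumption~\ref{a:step}, and their Lemma A.1 uses the second. Only the requirement
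$\alpha\eta\ge2$ for $z=1$ is a real restriction. The others hold after dropping a
fixed number of initial steps, which increases $h$. By \eqref{eq:growth}, each
dropped step multiplies $\|\Delta_k\|+\sigma$ by at most $1+K\alpha_k$. Our proof
needs only an almost sure bound on the initial error, so this changes only the
constants.
\end{remark}

\subsection{Main results}

The first theorem covers the cases in which AMZ give explicit constants. Let
\[
b=\frac{8c\alpha}\eta,\qquad
n=2b\log\frac1\delta+\frac{2b}z\log\Big(1+\frac{2b}z\Big)+h^z .
\]

\begin{theorem}\label{th:one}
Let Assumptions \ref{a:op}--\ref{a:step} hold, and suppose that $z=1$ or $D<0$.
For any $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\forall k\ge0,\qquad
\|x_k-x^*\|^2\le\frac{120\,\sigma^2}{(k+h)^z}\Big[19\,\kappa\,n\,H_k+b\log(k+h)\Big],
\]
where
\[
H_k=\begin{cases}
1/D^2, & D<0,\\[3pt]
\Big(1+\alpha\log\frac{(k+h-1)\wedge n}{h-1}\Big)^2, & D=0,\\[5pt]
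\big(1+\frac1D\big)^2\big(\frac n{h-1}\big)^{2\alpha D}, & D>0.
\end{cases}
\]
\end{theorem}

Since $n$ is affine in $\log(1/\delta)$, this gives Theorem 2.1 and Theorem 2.2(1)
of AMZ. The remaining cases are as follows.

\begin{theorem}\label{th:two}
Let Assumptions \ref{a:op}--\ref{a:step} hold, and suppose that $z<1$ and $D\ge0$.
There is a constant $C$, depending only on $A_1,A_3,L_1,\eta,L,u,\kappa,\alpha,h,z$,
such that for any $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\forall k\ge0,\qquad
\|x_k-x^*\|^2\le\frac{C\sigma^2}{(k+h)^z}\big[\Phi+\log(k+h)\big],
\qquad
\Phi=\begin{cases}\ell^{2-z}, & D=0,\\ \exp(C\ell^{1-z}), & D>0,\end{cases}
\]
where $\ell=\log(e/\delta)$.
\end{theorem}

Since $2-z<1/z$ and $1-z<(1-z)/(\beta z)$ for $\beta\in(0,1)$, this strengthens
parts (2) and (3) of Theorem 2.2 of AMZ. We read those parts as in their Table 1,
that is, up to powers of $\log k$. Section~\ref{sec:illus} shows that some
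unbounded function of $k$ is necessary.

\subsection{Illustrations}\label{sec:illus}

The following example is a variant of those of \citet{CMZ} and AMZ. Let $d=1$,
$x_0=1$ and $Z_k=0$, let the $S_k$ be independent uniform signs, and let
$F(x,s)=s((1+D)x+1)$. Then $\bar F=0$, and the assumptions hold with
$V_x=F(x,\cdot)$, $A_1=1+D$, $A_3=0$, $M(x)=x^2/2$ and $\eta=2$.

\textit{Dependence on $\delta$.} Let $k$ be the largest integer with
$2^{-k}>\delta$, so that $k$ is of order $\ell$ as $\delta\to0$. With probability
greater than $\delta$ the first $k$ signs are positive, and then
$x_{i+1}=(1+D\alpha_i)x_i+\alpha_i$ for $i<k$. If $D=0$, this gives $x_k=1+t_k$, so
$k^zx_k^2$ is of order $\ell^{2-z}$ for $z<1$ and $\ell\log^2\ell$ for $z=1$. If
$D>0$, it gives $x_k\ge\prod_{i<k}(1+D\alpha_i)$. Then, for some $c'>0$,
$k^zx_k^2$ is at least $\exp(c'\ell^{1-z})$ for $z<1$ and $c'\ell^{2\alpha D+1}$ for
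$z=1$. All four bounds with $D\ge0$ therefore have the right order in $\delta$, up
to the constant in the exponential.

\textit{Dependence on $k$.} Take $F(x,s)=s$ and $z<1$. This fits every value of $D$,
because $A_1$ is only an upper bound. By Lindeberg's theorem, $x_k/\sqrt{\alpha_k}$
converges in law to $\mathcal N(0,1/2)$. Hence $\limsup_kx_k^2/\alpha_k$ exceeds any
given level with positive probability, and by Kolmogorov's zero-one law it is
almost surely infinite.

\subsection{Proof of theorems \ref{th:one} and \ref{th:two}}

\subsubsection{Step 1: A Worst-case Bound}

Define the non-decreasing sequence $G_k\ge1$ by
\[
G_k=\frac1{|D|}\ \ (D<0),\qquad G_k=1+t_k\ \ (D=0),\qquad
G_k=\Big(1+\frac1D\Big)e^{Dt_k}\ \ (D>0).
\]

\begin{lemma}\label{lem:worst}
For all $k\ge0$, $\|\Delta_{k+1}\|\le(1+D\alpha_k)\|\Delta_k\|+\sigma\alpha_k$ and
$\|\Delta_k\|\le\sigma G_k$.
\end{lemma}

\begin{proof}
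The first bound follows from \eqref{eq:SA}, \eqref{eq:growth} and $\alpha_k\le1$.
The second follows by induction from $\|\Delta_0\|\le\sigma$. For $D<0$, use
$|D|\le1$. For $D>0$, note that each step multiplies $\|\Delta_k\|+\sigma/D$ by at
most $1+D\alpha_k\le e^{D\alpha_k}$.
\end{proof}

\subsubsection{Step 2: A Scalar Recursion}

Let $\cF_k$ be generated by $S_0,\dots,S_k$ and $Z_0,\dots,Z_{k-1}$. Define the
$\cF_k$-measurable variables
\[
y_k=\Delta_k+\alpha_kV_{x_k}(S_k),\qquad Y_k=\frac{uM(y_k)}{\sigma^2}.
\]

\begin{lemma}\label{lem:scalar}
If $\alpha_k\le\eta/(8c)$, then $\eta\alpha_k\le1$ and the following hold.
\begin{enumerate}
\item[(a)] $Y_k\le9\kappa G_k^2$ and
$\|\Delta_k\|^2\le16\sigma^2\max\{Y_k,\,c\alpha_k/\eta\}$.
\item[(b)] There is an $\cF_{k+1}$-measurable $N_k$ with $\E[N_k\mid\cF_k]=0$ such that
\[
Y_{k+1}\le(1-\eta\alpha_k)Y_k+\alpha_kN_k+c\alpha_k^2(1+Y_k),\qquad
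N_k^2\le cY_k(1+Y_k).
\]
\end{enumerate}
\end{lemma}

The proof is a Taylor expansion and is given in Appendix~\ref{app:scalar}.

\subsubsection{Step 3: Excursions Above a Barrier}

Fix $\delta\in(0,1)$ and an integer $m\ge0$ with $\alpha_m\le\eta/(8c)$. The barrier
is $\alpha_kR_k$, where
\[
R_k=\frac{9\kappa G_m^2}{\alpha_m}+\Lambda_k,\qquad
\Lambda_k=\frac{8c}\eta\log\frac{k+h}\delta .
\]

\begin{lemma}\label{lem:exc}
With probability at least $1-\delta$, for every $k\ge m$ there is a
$j\in\{m,\dots,k\}$ such that
\begin{align}
\|\Delta_j\|^2&\le16\sigma^2\alpha_jR_j,\label{eq:start}\\
\|\Delta_k\|^2&\le16\sigma^2\alpha_kR_j\,e^{1+\alpha_j\Lambda_j},\label{eq:height}\\
t_k-t_j&\le\tfrac8\eta\,(1+\alpha_j\Lambda_j).\label{eq:length}
\end{align}
\end{lemma}

\begin{proof}
For $i\ge m$, let
\[
W_i=\max\{Y_i,\alpha_iR_i\},\qquad \zeta_i=\frac{\alpha_iN_i}{W_i},\qquad
\gamma_i=\alpha_i+\frac1{\Lambda_i}.
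\]
Since $h\ge3$, we have $\Lambda_i\ge8c/\eta$. Thus $\gamma_i$ is decreasing and
$c\gamma_i\le\eta/4$. From $W_i\ge Y_i$ and $W_i\ge\alpha_i\Lambda_i$ we get
$\alpha_i(1+Y_i)\le\gamma_iW_i$. Lemma~\ref{lem:scalar}(b) therefore gives
\[
\E[\zeta_i\mid\cF_i]=0,\qquad \zeta_i^2\le c\alpha_i\gamma_i,\qquad
Y_{i+1}\le W_i\Big(1-\frac{3\eta\alpha_i}4+\zeta_i\Big).
\]
By \eqref{eq:ratio} and $1+x\le e^x$, the last inequality implies
\begin{equation}\label{eq:walk}
\frac{Y_{i+1}}{\alpha_{i+1}}\le\frac{W_i}{\alpha_i}
\exp\Big(\zeta_i-\frac{\eta\alpha_i}4\Big).
\end{equation}

Fix $j\ge m$ and put $\lambda=\eta/(4c\gamma_j)$. Hoeffding's lemma says that a
centered variable with $\zeta^2\le v$ satisfies
$\E e^{\lambda\zeta}\le e^{\lambda^2v/2}$. For $i\ge j$, it gives
$\E[e^{\lambda\zeta_i}\mid\cF_i]\le e^{\lambda^2c\alpha_i\gamma_j/2}
=e^{\lambda\eta\alpha_i/8}$. Hence
$\exp\big(\lambda\sum_{i=j}^{k-1}(\zeta_i-\eta\alpha_i/8)\big)$, $k\ge j$, is a
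non-negative supermartingale that starts at $1$. By Ville's inequality, it ever
exceeds $(j+h)^2/\delta^2$ with probability at most $\delta^2/(j+h)^2$. These
probabilities sum over $j$ to at most $\delta$. So, with probability at least
$1-\delta$,
\begin{equation}\label{eq:event}
\sum_{i=j}^{k-1}\Big(\zeta_i-\frac{\eta\alpha_i}8\Big)
\le\frac2\lambda\log\frac{j+h}\delta=\gamma_j\Lambda_j=1+\alpha_j\Lambda_j
\qquad\text{for all }k\ge j\ge m .
\end{equation}

Work on this event. Given $k\ge m$, let $j$ be the last index in $\{m,\dots,k\}$
with $Y_j\le\alpha_jR_j$. It exists because $Y_m\le9\kappa G_m^2$. Then
$W_j=\alpha_jR_j$, and $W_i=Y_i$ for $j<i\le k$. Iterating \eqref{eq:walk} from $j$
to $k$ and using \eqref{eq:event}, we obtain
\[
R_j\le R_k\le\frac{W_k}{\alpha_k}
\le R_j\exp\Big(1+\alpha_j\Lambda_j-\frac\eta8(t_k-t_j)\Big).
\]
Comparing the two ends gives \eqref{eq:length}. By Lemma~\ref{lem:scalar}(a),
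$\|\Delta_i\|^2\le16\sigma^2W_i$ for all $i\ge m$. Taking $i=j$ and $i=k$ gives
\eqref{eq:start} and \eqref{eq:height}.
\end{proof}

\subsubsection{Step 4: Choice of the Starting Time and the Overall Bound}

\begin{proof}[Proof of Theorem~\ref{th:one}]
Let $m\ge0$ be the least integer with $(m+h)^z\ge n$. Then $m\ge1$,
$(m+h-1)^z<n$, and $(m+h)^z\le2n$. For $j\ge m$, put $s=(j+h)^z$ and $a=2b/z$.
Since $\log s\le s/a+\log a$,
\[
s\,\alpha_j\Lambda_j=b\log\frac1\delta+\frac a2\log s\le\frac{n+s}2\le s .
\]
Thus $\alpha_j\Lambda_j\le1$ for all $j\ge m$. In particular
$\alpha_m\le\eta/(8c)$, so Lemma~\ref{lem:exc} applies. On its event,
\eqref{eq:height} gives, for all $k\ge m$,
\[
\|\Delta_k\|^2\le16e^2\sigma^2\alpha_kR_k
\le\frac{120\,\sigma^2}{(k+h)^z}\Big[18\kappa nG_m^2+\frac n2+b\log(k+h)\Big].
\]
For $k<m$, Lemma~\ref{lem:worst} gives
$\|\Delta_k\|^2\le\sigma^2G_k^2\le\sigma^2nG_k^2/(k+h)^z$. Since $\kappa\ge1$ and
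$G_m\ge1$, it remains to check that $G_{k\wedge m}^2\le H_k$. This is an equality
when $D<0$. When $z=1$, it follows from $t_i\le\alpha\log\frac{i+h-1}{h-1}$ and
$m+h-1<n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
The constant $C$, including the one inside $\Phi$, may grow from line to line. Let
$m$ be the least integer with $m\ge\ell$ and $\alpha_m\le\eta/(8c)$. Then
$m\le C\ell$ and $t_m\le C\ell^{1-z}$, so
\begin{equation}\label{eq:Gm}
G_m^2/\alpha_m\le C\Phi .
\end{equation}
For $k<m$, Lemma~\ref{lem:worst} gives
$\|\Delta_k\|^2\le\sigma^2G_m^2\le C\sigma^2\alpha_k\Phi$, as required.

For $k\ge m$, work on the event of Lemma~\ref{lem:exc} and take the index $j$ that
it provides. If $\alpha_j\Lambda_j\le1$, then \eqref{eq:height} and \eqref{eq:Gm}
give the claim, because $R_j\le R_k\le C(\Phi+\log(k+h))$.

Suppose now that $\alpha_j\Lambda_j>1$. Since $j\ge\ell\ge1$, we have
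$\Lambda_j\le C(\ell+\log(j/\ell))\le C\ell\,(j/\ell)^{z/2}$. Therefore
\begin{equation}\label{eq:three}
\Lambda_j\le Cj,\qquad \alpha_j\Lambda_j\le C\ell^{1-z},\qquad
\Lambda_j<\alpha_j\Lambda_j^2\le C\ell^{2-z}.
\end{equation}
In particular, $R_j\le C\Phi$. If $D>0$, then \eqref{eq:height} gives
$\|\Delta_k\|^2\le C\sigma^2\alpha_k\exp(C\ell^{1-z})$, and we are done.

If $D=0$, we use the duration instead. By \eqref{eq:length},
$t_k-t_j\le C\alpha_j\Lambda_j$. By Lemma~\ref{lem:worst},
$\|\Delta_k\|\le\|\Delta_j\|+\sigma(t_k-t_j)$. With \eqref{eq:start} and
\eqref{eq:three}, these yield
\[
\|\Delta_k\|^2\le C\sigma^2\alpha_j\big(R_j+\alpha_j\Lambda_j^2\big)
\le C\sigma^2\alpha_j\,\ell^{2-z}.
\]
Finally, $\alpha_j\le C\alpha_k$, because
\[
\frac\alpha{1-z}\Big[(k+h)^{1-z}-(j+h)^{1-z}\Big]\le t_k-t_j
\le C\alpha_j\Lambda_j\le C(j+h)^{1-z}.\qedhere
\]
\end{proof}

\section{Concentration for contractive operators with unbounded noise}
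\label{sec:unbounded}

The truncation argument in Section 3 of AMZ transfers our bounds to unbounded
noise. Suppose that Assumption~\ref{a:mult} holds, that each $F(\cdot,s)$ is
Lipschitz, and that $\bar F$ is a contraction with factor $\gamma_c<1$.

Assumption~\ref{a:op} then holds with $A_3=\gamma_c$ and $B_3=0$, since $V_x$ can be
taken to be a fixed linear image of $F(x,\cdot)$. For Assumption~\ref{a:lyap} we use
the generalized Moreau envelope \citep[Lemma 2.1]{CMSS}. It provides norms
$\|\cdot\|_M$, with ratio to $\|\cdot\|$ uniformly as close to $1$ as desired, for
which $M=\frac12\|\cdot\|_M^2$ has a Lipschitz gradient. Choose one in which every
$\gamma_c$-contraction of $\|\cdot\|$ is a $\gamma'$-contraction, with $\gamma'<1$.
Since $\langle\nabla M(x),v\rangle\le\|x\|_M\|v\|_M$, with equality at $v=x$,
Assumption~\ref{a:lyap} holds with $\eta=2(1-\gamma')$ for all these contractions.

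Let Assumption~\ref{a:step} hold, and let $\Psi_k(\delta)$ be the bound of
Theorem~\ref{th:one} or~\ref{th:two} with $\sigma=1$.

\begin{corollary}\label{cor:unb}
Let the $Z_k$ be i.i.d.\ with mean zero. Fix $T\ge1$, $\delta\in(0,1)$, and $B\ge0$
with $\Pb(\|Z_0\|>B)\le\delta/(2T)$. Let
$g=\E[\|Z_0\|\mathbf 1_{\{\|Z_0\|>B\}}]/(1-\gamma_c)$. With probability at least
$1-\delta$,
\[
\forall k\le T,\qquad \|x_k-x^*\|^2\le C'(1+B)^2\,\Psi_k(\delta/2)+2g^2,
\]
where $C'$ does not depend on $B$, $T$ or $\delta$.
\end{corollary}

\begin{proof}
Let $\mu=\E[Z_0\mathbf 1_{\{\|Z_0\|\le B\}}]$, so that
$\|\mu\|\le B\wedge(1-\gamma_c)g$. Run \eqref{eq:SA} with operator $F+\mu$ and noise
$Z_k\mathbf 1_{\{\|Z_k\|\le B\}}-\mu$. With probability at least $1-\delta/2$, the
new iterates equal the original ones up to time $T$. The fixed point $\tilde x$ of
$\bar F+\mu$ satisfies $\|\tilde x-x^*\|\le\|\mu\|/(1-\gamma_c)$. The functions $V_x$
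and $M$ and the constants $A_1,A_3,L_1$ are unchanged, and $\sigma$ can be taken of
order $1+B$. Apply Theorem~\ref{th:one} or~\ref{th:two} at level $\delta/2$, and use
$\|x_k-x^*\|^2\le2\|x_k-\tilde x\|^2+2g^2$.
\end{proof}

\begin{remark}
Theorem 3.1 of AMZ is stated for identically distributed martingale differences.
Truncating and recentering need not preserve the martingale property, and a bound
of this form can then fail. Take $d=1$, $F=0$, $x_0=1$ and $Z_k=\chi\xi_k$, where
$\chi$ is Bernoulli with mean $2\delta$. Let the $\xi_k$ be independent of each other
and of $\chi$, equal to $1-4T$ with probability $1/(4T)$ and to $1$ otherwise. Then
$B=1$ is admissible and $g\le4\delta/(1-\gamma_c)$. Yet $x_T=1$ with probability at
least $2\delta(1-1/(4T))^T>\delta$, which violates the bound for small $\delta$ and
large $T$. This is why Corollary~\ref{cor:unb} assumes independence.
\end{remark}

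\section{Conclusion and Discussions}

After a Poisson correction, maximal concentration for SA reduces to the study of
one scalar process above a barrier. The proof also explains the heavy tails. With
probability $\delta$, the noise can act adversarially for about $\log(1/\delta)$
steps, and the worst-case growth over the first such steps determines the bound
when $D\ge0$. We have not optimized the numerical constants, or the term $\log k$
that comes from the union bound in \eqref{eq:event}.

\appendix

\section{Proof of Lemma~\ref{lem:scalar}}\label{app:scalar}

Since $M$ is minimized at $0$, Assumption~\ref{a:lyap} gives
$\|\nabla M(x)\|_*\le L\|x\|$ and $M(x)\le L\|x\|^2/2$. Hence $uL\ge2$ and
$c\ge144uLK^2\ge288K^2$. As $\eta\le K$, the hypothesis $\alpha_k\le\eta/(8c)$ implies
$\eta\alpha_k\le K\alpha_k\le1/2$.

Write $r=\|\Delta_k\|+\sigma$ and $f=\bar F(x_k)-x_k$. By Assumption~\ref{a:op} and
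\eqref{eq:growth},
\begin{equation}\label{eq:sizes}
\|f\|\le Kr,\qquad \max_s\|V_{x_k}(s)\|\le Kr,\qquad \|x_{k+1}-x_k\|\le K\alpha_kr .
\end{equation}
Thus $\|y_k-\Delta_k\|\le K\alpha_kr\le r/2$. Together with the definition of $Y_k$,
this gives
\begin{equation}\label{eq:compare}
\|y_k\|\le\tfrac32r,\qquad r\le2(\|y_k\|+\sigma),\qquad
\|y_k\|^2\le\sigma^2Y_k\le\kappa\|y_k\|^2 .
\end{equation}

\medskip\noindent\textit{Part (a).} By Lemma~\ref{lem:worst}, $r\le2\sigma G_k$, so
$Y_k\le9\kappa G_k^2$. Also,
\[
\|\Delta_k\|\le\|y_k\|+2K\alpha_k(\|y_k\|+\sigma)\le2\sigma\big(\sqrt{Y_k}+K\alpha_k\big),
\]
and $(K\alpha_k)^2\le K\alpha_k/2\le c\alpha_k/\eta$. This proves the second bound.

\medskip\noindent\textit{Part (b).} Substituting \eqref{eq:poisson} into \eqref{eq:SA}
gives $y_{k+1}-y_k=\alpha_k(f+w)+\varepsilon$, where
\begin{align*}
w&=Z_k+V_{x_k}(S_{k+1})-(PV_{x_k})(S_k),\\
\varepsilon&=\alpha_{k+1}\big(V_{x_{k+1}}-V_{x_k}\big)(S_{k+1})
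-(\alpha_k-\alpha_{k+1})V_{x_k}(S_{k+1}).
\end{align*}
The Markov property, Assumption~\ref{a:add}, and the independence of the two noise
sequences give $\E[w\mid\cF_k]=0$. By \eqref{eq:ratio},
$\alpha_k-\alpha_{k+1}\le\eta\alpha_k^2/2$. So \eqref{eq:sizes} yields
\[
\|w\|\le3Kr,\qquad
\|\varepsilon\|\le\Big(L_1+\frac\eta2\Big)K\alpha_k^2r\le K^2\alpha_k^2r,\qquad
\|y_{k+1}-y_k\|\le\tfrac92K\alpha_kr .
\]
The segment from $\Delta_k$ to $y_k$ lies in the ball of radius $3r/2$, so
$|M(y_k)-M(\Delta_k)|\le\frac32LK\alpha_kr^2$. We can therefore move the drift
inequality from $\Delta_k$ to $y_k$:
\[
\langle\nabla M(y_k),f\rangle\le-\eta M(\Delta_k)+LK^2\alpha_kr^2
\le-\eta M(y_k)+\tfrac52LK^2\alpha_kr^2 .
\]
Moreover, $\langle\nabla M(y_k),\varepsilon\rangle\le\frac32LK^2\alpha_k^2r^2$. Since
$\frac52+\frac32+\frac{81}8\le15$, smoothness gives
\begin{align*}
M(y_{k+1})&\le M(y_k)+\langle\nabla M(y_k),y_{k+1}-y_k\rangle
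+\tfrac L2\|y_{k+1}-y_k\|^2\\
&\le(1-\eta\alpha_k)M(y_k)+\alpha_k\langle\nabla M(y_k),w\rangle+15LK^2\alpha_k^2r^2 .
\end{align*}
Multiply by $u/\sigma^2$ and set $N_k=u\langle\nabla M(y_k),w\rangle/\sigma^2$, which
has conditional mean zero. By \eqref{eq:compare}, $r^2\le8\sigma^2(1+Y_k)$. The last
term is then at most $120uLK^2\alpha_k^2(1+Y_k)\le c\alpha_k^2(1+Y_k)$, and
\[
N_k^2\le\frac{9(uLK)^2\|y_k\|^2r^2}{\sigma^4}\le cY_k(1+Y_k).
\]
This completes the proof. \qed

\end{document}
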